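\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\begin{document}

\title{Exact Size Ordering and Parameter Uniqueness for Higher-Order Images of Rotating Black Holes in Kalb-Ramond Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By analytical methods, this paper studies the higher-order images of rotating black holes in Kalb-Ramond (KR) gravity. Ray tracing of thick disks at one spin and one inclination has indicated that these images shrink as the Lorentz violating parameters $\varsigma$ and $\varpi$ grow, with almost no change of shape. For $\varsigma\ge0$ and $0<\varpi\le1$, we prove that both edges of the lensing band of every order move inward, at every spin and inclination. The range is optimal, since the trend in $\varpi$ can reverse at each $1<\varpi<2$. For an optically thin thick disk, the intensity diverges only on the critical curve, where the limiting polarization is radial or azimuthal about one point of the screen. We then prove that the shape of this curve has no exact degeneracy. For a rotating black hole seen off axis, any curved arc of it fixes the mass-to-distance ratio, the spin, the inclination, $\varsigma$ and, if $\varsigma\ne0$, $\varpi$, even when the position, orientation and mass scale of the arc are unknown. This holds throughout the Kerr-like metrics with finitely many power-law corrections, so no two of them share an arc. Uniqueness from an arc was previously known for the Kerr metric with a given mass scale.
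\end{abstract}

\section{Introduction}

The images of M87* and Sgr A* obtained by the Event Horizon Telescope~\cite{eht1,eht2} have made the region near a black hole accessible to observation. Photons that orbit before escaping form higher-order images, which accumulate on a critical curve on the screen~\cite{bardeen,ghw,johnson}. Their brightness depends on the plasma, whereas the curve depends only on the metric and the observer. A central question is how much of the metric these images reveal.

The flows around both sources are thought to be geometrically thick and optically thin. They are often described by the radiatively inefficient accretion flow (RIAF) model~\cite{riaf} or the ballistic approximation accretion flow (BAAF) model~\cite{baaf}. Polarization adds further information. For the Kerr metric, Himwich et al.~\cite{himwich} showed that the Walker-Penrose constant~\cite{wp} is complex conjugated between successive subrings, and this symmetry has been studied in simulated images~\cite{palumbo}.

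A nonminimally coupled Kalb-Ramond (KR) field~\cite{kr} with a vacuum expectation value breaks Lorentz symmetry and adds a power-law term to the static black hole metric~\cite{lessa}. Kumar, Ghosh and Wang~\cite{kgw} constructed the rotating counterpart and found numerically that its shadow is smaller than that of Kerr. Yang, Ye and Zeng~\cite{yyz} illuminated it with RIAF and BAAF disks. For twelve pairs $(\varsigma,\varpi)$ at $a=0.1$ and $\theta_o=65^\circ$, they found that raising either parameter makes the higher-order images smaller and hardly changes their shape. Hassanabadi and Luongo~\cite{hl} later computed the diameter and displacement of the critical curve for $0<\varpi<2$, and noted that its size leaves the parameters strongly degenerate. These studies leave open whether the shrinking holds in general, and whether a change of mass, spin or inclination can imitate it exactly.

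The second question has been treated analytically within general relativity. Mars, Paganini and Oancea~\cite{mpo} excluded continuous degeneracies of off-axis Kerr-Newman shadows. Hioki and Miyamoto~\cite{hm} compared complete Kerr-Newman curves with fixed screen axes, matching points of equal orbital radius. Following a numerical study~\cite{hmh}, Hioki~\cite{hioki} proved the strongest result known to us. It states that a segment of a nonextremal Kerr critical curve, given up to a rotation and a translation, determines the spin and inclination, provided that the screen scale in units of the mass is known. The proof uses the irreducible polynomial that defines the Kerr curve. It does not apply to the KR metric, which contains an arbitrary real power of the radius.

This paper answers both questions. On the one hand, we compare individual light rays in two KR spacetimes and obtain the shrinking at every image order, together with its optimal range in $\varpi$. On the other hand, we prove uniqueness from an arc, with unknown mass scale, for a class of metrics with arbitrarily many parameters. We also connect the critical curve to the intensity and polarization of thick disks by adapting the Kerr arguments of Refs.~\cite{johnson,himwich}.

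Section~\ref{sec2} reviews the metric and its null geodesics. Section~\ref{sec3} derives the properties of the critical curve that we need, and Section~\ref{sec4} specifies the radiation model. The results are proved in Section~\ref{sec5} and discussed in Section~\ref{sec6}. We set $c=G=1$.

\section{Review of Rotating Black Holes in Kalb-Ramond Gravity}\label{sec2}

The line element of Ref.~\cite{kgw} can be written as
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2,\label{metric}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $a\ge0$, and
\begin{equation}
\Delta=r^2-2Mr+a^2+\varsigma M^2\left(\frac rM\right)^{s},\qquad s=2-\frac2\varpi .\label{Delta}
\end{equation}
Here $\varsigma$ is dimensionless and agrees with the parameter of Ref.~\cite{yyz} in units $M=1$. We take this geometry as given; its relation to the KR field equations is discussed in Ref.~\cite{hl}. We assume $0<\varpi<2$, that is $s<1$, so that $M>0$ is the mass. The horizon $r_h$ is the largest positive root of $\Delta$, and it is nonextremal if $\Delta'(r_h)>0$.

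We say that a black hole lies in the \emph{standard range} if $\varsigma\ge0$ and $0<\varpi\le1$, so that $s\le0$. All the cases of Ref.~\cite{yyz} lie in this range. There $\Delta'(r_h)\ge0$ gives $r_h\ge M$, and $\Delta(r_h)=0$ gives $a^2\le2Mr_h-r_h^2\le M^2$. Moreover, $\Delta-(r-M)^2$ is nonincreasing and is nonpositive at $r_h$. Hence
\begin{equation}
a\le M\le r_h,\qquad \Delta\le(r-M)^2\quad(r\ge r_h).\label{basic}
\end{equation}
If $r_h=M$, the same two conditions force $s\varsigma=0$ and $\Delta=(r-M)^2$.

Consider a photon of unit energy, angular momentum $\xi$ and Carter constant $\eta$. Let $\lambda$ be its affine parameter and $d\tau=d\lambda/\rho^2$ the Mino time. For any function $\Delta(r)$, the motion separates~\cite{kgw,fkk}:
\begin{align}
\left(\frac{dr}{d\tau}\right)^2&=R(r)=(r^2+a^2-a\xi)^2-\Delta\left[\eta+(\xi-a)^2\right],\\
\left(\frac{d\mu}{d\tau}\right)^2&=\eta-A\mu^2-a^2\mu^4,\qquad \mu=\cos\theta,\quad A=\eta+\xi^2-a^2.\label{polar}
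\end{align}
The observer is at infinity, with inclination $\theta_o$. By reflection symmetry we take $\theta_o\le\pi/2$. We trace rays backward, starting from $\tau=0$ at the observer. The Bardeen screen coordinates~\cite{bardeen} satisfy $\xi=-\alpha\sin\theta_o$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o$. We shift their origin by defining
\begin{equation}
p=a\sin\theta_o,\quad q=a\cos\theta_o,\quad X=\alpha+p=b\cos\psi,\quad Y=\beta=b\sin\psi .
\end{equation}
Substitution gives
\begin{equation}
R=P^2-K\Delta,\quad P=r^2+q^2+pX,\quad K=b^2,\quad A=b^2-2pX-2q^2.\label{R}
\end{equation}
At a given screen point, the function $\theta(\tau)$ does not depend on $\Delta$.

\section{Critical Curve}\label{sec3}

\subsection{Polar Form}

Define
\begin{equation}
F(r)=\frac{\sqrt{\Delta}-p\cos\psi}{r^2+q^2},\qquad \frac1{b_c(\psi)}=\max_{r\ge r_h}F(r).\label{bc}
\end{equation}
The maximum exists and is positive, because $F\sim1/r$ at infinity. We have
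\begin{equation}
P-b\sqrt\Delta=(r^2+q^2)\left[1-bF(r)\right].
\end{equation}
If $b<b_c$, this is positive on $[r_h,\infty)$, so $R>0$ there and the ray is captured. If $b>b_c$, it is negative somewhere and positive at large $r$. Near the supremum of the set where it is negative, there are points with $0<P<b\sqrt\Delta$. Thus $R<0$ somewhere outside the horizon, and the ray is scattered.

The critical curve is therefore $b=b_c(\psi)$. This holds for any $\Delta$ with a horizon and $\Delta\sim r^2$. The shadow is convex, since it is the intersection of the convex sets $b\sqrt\Delta-pX<r^2+q^2$. Their boundaries are conics with a focus at $X=Y=0$, and we call this point the \emph{focus}. For a nonextremal horizon, $F$ has slope $+\infty$ at $r_h$, so every maximizer $r_p$ satisfies $r_p>r_h$.

In the standard range, put $m=M+p\cos\psi\ge0$. Equation~(\ref{basic}) gives $F\le(r-m)/(r^2+q^2)$. Maximizing the right side over $r>0$, we obtain
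\begin{equation}
b_c(\psi)\ge2\left(m+\sqrt{m^2+q^2}\right).\label{lower}
\end{equation}
Every ray with $b\ge b_c$ thus has $b^2\ge4mb+4q^2$, and so
\begin{equation}
A\ge(4M+2p\cos\psi)\,b+2q^2>0.\label{Apos}
\end{equation}

\subsection{Radial Potential}\label{sec32}

Let the black hole lie in the standard range. Suppose that $b>b_c$, or that $b=b_c$ and the horizon is nonextremal. Consider
\begin{equation}
G(r)=r^5\left(\frac R{r^4}\right)'=2Ar^2-6Mb^2r+4a^2\eta+(4-s)\,\varsigma b^2M^{2-s}r^s .
\end{equation}
By (\ref{Apos}) and $s\le0$, this function is strictly convex on $r>0$.

The function $R/r^4$ tends to $1$ at infinity. For $b>b_c$ it is nonnegative at $r_h$ and has a negative minimum on $[r_h,\infty)$. For $b=b_c$ it is positive at $r_h$ and has minimum zero. In either case, let $r_m>r_h$ be a minimizer. Then $G(r_m)=0$, and $G<0$ somewhere in $(r_h,r_m)$. Convexity gives
\begin{equation}
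G'(r_m)>0,\qquad G'(r)\ge\frac{G(r)}{r-r_m}>0\quad(r>r_m).\label{convex}
\end{equation}
Thus $R/r^4$ increases strictly beyond any minimizer, and the minimizer is unique.

For $b>b_c$, it follows that the turning point $r_t>r_m$ is a simple root of $R$. For $b=b_c$, the radius $r_p=r_m$ is the only root of $R$ in $[r_h,\infty)$, and
\begin{equation}
\gamma^2\equiv\frac12R''(r_p)=\frac{G'(r_p)}{2r_p}>0.\label{gamma}
\end{equation}

\subsection{Parametric Form}\label{sec33}

For the uniqueness problem we allow the wider class
\begin{equation}
\Delta=r^2-2Mr+a^2+\sum_{j=1}^Jc_jr^{s_j},\qquad M>0,\quad c_j\in\mathbb R,\quad s_j<1,\label{class}
\end{equation}
with real exponents and any finite $J\ge0$. It contains the KR metrics with $0<\varpi<2$ and either sign of $\varsigma$. It also contains the Kerr, Kerr-Newman and Konoplya-Zhidenko~\cite{kz} metrics.

Assume $p>0$. At a maximizer $r>r_h$ of $F$, the critical ray has $R=R'=0$ and $P>0$. The equations $P^2=K\Delta$ and $4rP=K\Delta'$ are solved by
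\begin{equation}
\ell(r)=\frac{4pr}{\Delta'},\qquad P(r)=\frac{\ell\Delta}{p},\qquad K(r)=\frac{\ell^2\Delta}{p^2},\qquad X(r)=\frac{P-r^2-q^2}{p}.\label{param}
\end{equation}
Differentiating $P^2=K\Delta$ along this family and using $4rP=K\Delta'$ gives $K'=2\ell X'$. Hence
\begin{equation}
\ell=\frac12\frac{dK}{dX},\qquad r^2+q^2=p\left(\frac K\ell-X\right),\qquad \Delta=\frac{p^2K}{\ell^2}.\label{inverse}
\end{equation}

By a \emph{critical arc} we mean a curve $r\mapsto(X,\pm\sqrt{K-X^2})$ on an open interval where $\Delta'\ne0$, $X'\ne0$ and $K>X^2$. An extremal shadow may have a straight edge $pX=-r_h^2-q^2$, on which $r_p=r_h$. We remove this edge and call the remainder the \emph{curved part}. For a nonextremal horizon the curved part is the whole curve. It is covered by countably many points and countably many compact pieces of critical arcs. By the Baire category theorem, every arc of the curved part therefore contains a critical arc.

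We shall use the functions (\ref{param}) outside the photon region. They are meromorphic functions of $\ln r\in\mathbb C$. Since $|r^{s_j}|=|r|^{s_j}$ on every sheet, the following expansions hold as $|r|\to\infty$, uniformly in $\arg r$:
\begin{equation}
\ell\to2p,\qquad X=\frac{r^2}{p}\left[1-\frac{2M}r+o(r^{-1})\right],\qquad K=4r^2\left[1+o(r^{-1})\right].\label{large}
\end{equation}
The quantities $X\pm iY$ are the two roots of $\zeta^2-2X\zeta+K=0$. By (\ref{large}), one root $\zeta_>$ diverges and the other root $\zeta_<$ stays bounded:
\begin{equation}
\zeta_>\sim\frac{2r^2}p,\qquad \zeta_<=2p+\frac{4pM}r+o(r^{-1}),\qquad \zeta_>\,(\zeta_<-2p)^2\to32\,pM^2 .\label{roots}
\end{equation}
Both roots are holomorphic in $\ln r$ for large $|r|$, so Cauchy's estimates allow these expansions to be differentiated. In the classical terminology of plane curves, $(2p,0)$ is a singular focus.

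For real $r\to0^+$, let $s_0$ be the smallest nonzero exponent present in $\Delta$. Since $M\ne0$, we have $s_0\le1$. Then $\Delta'\sim Cr^{s_0-1}$ with $C\neq0$, and $\Delta=O(r^{\min(s_0,0)})$. It follows that
\begin{equation}
\Delta'\not\to0,\qquad \ell\to0,\qquad K\to0,\qquad X\to-\frac{q^2}{p}\qquad(r\to0^+).\label{small}
\end{equation}

\section{Radiation Model and Polarization Imaging}\label{sec4}

The assumptions of this section are used only in Section~\ref{sec53}. Let $k^\mu$ be the photon momentum and $f^\mu$ its unit polarization vector. The Walker-Penrose constant is
\begin{align}
\kappa&=(r-ia\cos\theta)(\mathcal A-i\mathcal B),\nonumber\\
\mathcal A&=k^tf^r-k^rf^t+a\sin^2\theta\,(k^rf^\phi-k^\phi f^r),\label{wp}\\
\mathcal B&=\sin\theta\left[(r^2+a^2)(k^\phi f^\theta-k^\theta f^\phi)-a(k^tf^\theta-k^\theta f^t)\right].\nonumber
\end{align}
Up to signs, its real and imaginary parts are the contractions of $k^\mu f^\nu$ with the closed conformal Killing-Yano tensor and with its dual. The metric (\ref{metric}) admits these tensors for every $\Delta(r)$~\cite{fkk}, so $\kappa$ is conserved under parallel transport.

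At infinity $\kappa$ has the same expression as in the Kerr metric, given in Eq.~(8) of Ref.~\cite{himwich}. In our coordinates it reads $\kappa=\pm b\,e^{-i(\Phi-\psi)}$, where $\Phi$ is the electric vector position angle measured from the $X$ axis.

We neglect absorption and Faraday effects. With the same choice of axis, the observed Stokes parameters are
\begin{equation}
I=\int\mathcal J\,d\tau,\qquad Q+iU=e^{2i\psi}\int\mathcal J_P\,\frac{\bar\kappa}{\kappa}\,d\tau .\label{stokes}
\end{equation}
Here $\mathcal J=\rho^2\chi^2j_\nu$, where $\chi$ is the redshift factor and $j_\nu$ the emissivity. The function $\mathcal J_P$ is its linearly polarized part, and $\kappa$ is evaluated on the emitted polarization.

We assume that the emission is stationary, axisymmetric and symmetric under $\theta\to\pi-\theta$. We also assume that the two integrands are continuous in position and momentum away from the axis, and bounded on the rays from any compact part of the screen. The thermal synchrotron RIAF and BAAF emissivities of Ref.~\cite{yyz} have these properties. They are bounded near the horizon and decay faster than any power of $r$ at infinity. The reversal of the BAAF magnetic field at the equator affects neither integrand.

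\section{Analytical Results}\label{sec5}

\subsection{Size of the Images of Every Order}\label{sec51}

We first discuss the impact of $\varsigma$ and $\varpi$. Take two different black holes in the standard range with the same $M$, $a$ and $\theta_o$, and with $\varsigma_1\le\varsigma_2$ and $\varpi_1\le\varpi_2$. Trace a ray from the same screen point, with $b>0$, in both spacetimes.

\medskip
\noindent\textbf{Result 1.} \emph{The critical curves satisfy $b_{c,2}(\psi)<b_{c,1}(\psi)$ for all $\psi$. For every $\tau>0$ at which both rays are still in the exterior,}
\begin{equation}
\theta_2(\tau)=\theta_1(\tau),\qquad r_2(\tau)>r_1(\tau).\label{compare}
\end{equation}
\emph{If ray 2 is captured, ray 1 is captured at an earlier Mino time. If ray 1 returns to infinity, ray 2 returns at an earlier Mino time.}
\medskip

To prove this, set $M=1$. We have $\Delta_2>\Delta_1$ for $r>1$, and hence $r_{h,2}\le r_{h,1}$. Also $r_{h,1}>1$, since otherwise both functions would equal $(r-1)^2$. Evaluating $F_2$ at a maximizer of $F_1$ now gives $b_{c,2}<b_{c,1}$.

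While ray 1 moves inward, $\tau=\int_{r_1(\tau)}^\infty dr/\sqrt{R_1}$. Since $R_2<R_1$, ray 2 either never reaches the radius $r_1(\tau)$ or needs longer to reach it. This proves (\ref{compare}) on the inward leg of ray 1, and also the statement on capture.

The outward leg needs a different argument, because ray 2 is slower at each radius but turns farther out. We pass from the first black hole to the second by raising first $\varsigma$ and then $s$. Each intermediate $\Delta$ lies between $\Delta_1$ and $\Delta_2$ on $r\ge1$. It therefore describes a black hole in the standard range, for which a ray scattered in the first spacetime is still scattered.

Put $u=1/r$ and $H(u)=1-R/r^4$, so that $H_u=G/r^3$. By Section~\ref{sec32}, $H$ increases from $0$ to $1$ between infinity and the turning point. The total Mino time is thus
\begin{equation}
T=2\int_{r_t}^\infty\frac{dr}{\sqrt R}=2\int_0^1\frac{dh}{H_u\big|_{H=h}\,\sqrt{1-h}} .\label{T}
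\end{equation}
Let $\epsilon$ be the parameter being raised, and put $g=\partial_\epsilon H$. Then $g=b^2r^{s-4}$ for $\epsilon=\varsigma$, and $g=\varsigma b^2r^{s-4}\ln r$ for $\epsilon=s$. Both are positive. At fixed $h$ we have $du/d\epsilon=-g/H_u$, and so
\begin{equation}
\frac{dH_u}{d\epsilon}\bigg|_h=g_u-\frac{gH_{uu}}{H_u}=g\,r^2\,\partial_r\ln\frac{H_u}{g}\ge g\,r\left(1-s+\frac{rG'}{G}-\frac1{\ln r}\right).\label{key}
\end{equation}
The last step is an equality for $\epsilon=s$; for $\epsilon=\varsigma$ the exact expression lacks the term $-1/\ln r$. From (\ref{convex}) and $r>r_m>1$,
\begin{equation}
\frac{rG'}G\ge\frac r{r-r_m}>\frac r{r-1}>\frac1{\ln r}.
\end{equation}
Hence (\ref{key}) is positive. The integrand of (\ref{T}) decreases at every $h$, which gives $T_2<T_1$.

Finally, each scattered ray obeys $r(\tau)=r(T-\tau)$. For $T_1/2<\tau<T_2$, the result on the inward leg gives
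\begin{equation}
r_2(\tau)=r_2(T_2-\tau)>r_1(T_2-\tau)>r_1(T_1-\tau)=r_1(\tau).
\end{equation}
This completes the proof.

The image of order $N$ occupies the lensing band formed by the rays with at least $N+1$ equatorial crossings~\cite{bands}. The captured rays with fewer crossings form the region inside the band, and the scattered rays with fewer crossings form the region outside it. The crossing times are the same in both spacetimes. By Result 1, the inner region of the second black hole is contained in that of the first, and its outer region contains that of the first. In this sense \emph{both edges of every lensing band move inward}. For $N=0$, the inner region is the inner shadow~\cite{chael}.

Equation~(\ref{compare}) applies equally away from the equator. At each passage through any layer $\theta=\mathrm{const}$ of a thick disk, a given pixel samples a larger radius when $\varsigma$ or $\varpi$ is raised.

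\subsection{Limits on the Size and Shape}\label{sec52}

In the standard range, Result 1 places the shadow inside the Kerr shadow with the same $M$, $a$ and $\theta_o$. In the other direction, (\ref{lower}) gives $b_c^2\ge16m^2+4q^2$. The shadow area therefore obeys
\begin{equation}
\frac12\int_0^{2\pi}b_c^2\,d\psi\ge16\pi M^2+4\pi a^2\left(1+\sin^2\theta_o\right).
\end{equation}
The area-equivalent radius is never smaller than $4M$, and this value is attained at $a=0$, $\varsigma=\varpi=1$.

Equation~(\ref{bc}) also bounds the departure from a circle:
\begin{equation}
\left|\frac1{b_c(\psi)}-\frac1{b_c(\pi/2)}\right|\le\frac{p}{r_h^2+q^2}.\label{circ}
\end{equation}

We next show that the restriction $\varpi\le1$ in Result 1 cannot be relaxed. Fix $1<\varpi<2$, so that $0<s<1$, and set $M=1$. For $r_e$ slightly below $1$, choose
\begin{equation}
\varsigma=\frac2s(1-r_e)\,r_e^{1-s},\qquad a^2=2r_e-r_e^2-\varsigma r_e^s .
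\end{equation}
Then $\Delta(r_e)=\Delta'(r_e)=0$. Since $\varsigma\to0$ and $a\to1$ as $r_e\to1$, we may assume that $2a>r_e$ and that $0<\Delta''<2$ on $[r_e,\infty)$. Thus $r_h=r_e$. For $\theta_o=\pi/2$ and $\psi=\pi$,
\begin{equation}
F(r)\le\frac{r-r_e+a}{r^2},
\end{equation}
with equality at $r_e$. The right side decreases strictly on $[r_e,\infty)$. Hence $\max F=a/r_e^2$, while the supremum of $F$ over $r\ge1$ is strictly smaller.

Now raise $s$ slightly at fixed $a$ and $\varsigma$. This lowers $\Delta$ on $r<1$, so the horizon moves outward and $F$ decreases on $[r_h,1)$. On $r\ge1$ the change in $F$ is uniformly small. The maximum of $F$ therefore decreases, and $b_c(\pi)$ increases. \emph{For each $1<\varpi<2$, there are black holes whose prograde edge moves outward as $\varpi$ grows.}

\subsection{Intensity and Polarization at the Ring}\label{sec53}

Consider a nonextremal black hole in the standard range, with $\theta_o>0$ and emission as in Section~\ref{sec4}. Fix an angle $\psi$ whose critical ray has $\xi\ne0$ and $\eta\ne0$. Since
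\begin{equation}
\eta=\beta^2\sin^2\theta_o+(A+q^2)\cos^2\theta_o
\end{equation}
and $A>0$, this excludes at most four points of the curve, and $\eta>0$ at all the others. The motion (\ref{polar}) is then periodic, and $\mu$ changes sign after half a period. We write $\langle\cdot\rangle$ for the Mino time average over one period of the spherical orbit at $r_p$.

\medskip
\noindent\textbf{Result 2.} \emph{The intensity is locally bounded off the critical curve. If $\langle\mathcal J\rangle>0$, then as $b\to b_c(\psi)$ from either side,}
\begin{equation}
I\sim\frac{\langle\mathcal J\rangle}{\gamma}\ln\frac{b_c}{|b-b_c|},\qquad
\frac{Q+iU}{I}\to\Pi\,e^{2i\psi},\qquad
\Pi=\frac{\langle\mathcal J_P\,\mathrm{Re}(\bar\kappa/\kappa)\rangle}{\langle\mathcal J\rangle}\in\mathbb R.\label{ring}
\end{equation}

Off the curve, a ray meets either no root of $R$ or a simple one. Its total Mino time $T$ is therefore locally bounded, and so is $I$.

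Near the curve, (\ref{gamma}) shows that $R$ has a nondegenerate minimum close to $r_p$. Its value is
\begin{equation}
R_{\min}\sim(b-b_c)\,\partial_bR\big|_{r_p,b_c}=-2\sqrt{\Delta(r_p)}\,(r_p^2+q^2)(b-b_c).
\end{equation}
Let $x$ be the radial distance from this minimum. In a window $|x|<\varepsilon$, we have $R=R_{\min}+[\gamma^2+O(\varepsilon)+O(b-b_c)]x^2$. The time spent outside the window stays bounded as $b\to b_c$. A captured ray crosses the window once, and a scattered ray goes in to the turning point and out again. In both cases, integrating $dx/\sqrt R$ and letting first $b\to b_c$ and then $\varepsilon\to0$ gives
\begin{equation}
T\sim\frac1\gamma\ln\frac{b_c}{|b-b_c|}.
\end{equation}

Inside the window, $r-r_p$ and $k_r$ are uniformly small, and the polar motion completes a diverging number of periods. Its orbit and period depend continuously on $b$. Thus each integral in (\ref{stokes}), divided by $T$, tends to the average of its integrand on the spherical orbit.

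The second half of a polar period is the equatorial reflection of the first. This reflection preserves $\mathcal A$ and $\mathcal J_P$, and reverses $\mathcal B$ and $\cos\theta$. It therefore sends $\kappa$ to $\bar\kappa$, as observed for Kerr in Ref.~\cite{himwich}. The imaginary part of $\mathcal J_P\bar\kappa/\kappa$ averages to zero, which proves (\ref{ring}).

The condition $\langle\mathcal J\rangle>0$ holds for the RIAF and BAAF models. Their density and magnetic field are nonzero off the axis. Neither the field nor the velocity has a $\theta$ component, so a photon with $k^\theta\ne0$ has a nonzero pitch angle.

All these models therefore have their logarithmic peak on the same curve. For example, Ref.~\cite{yyz} reports an elliptical image under anisotropic radiation at $a=0.001M$ and $\varsigma=\varpi=0.1$. Here $r_h>1.9M$, and evaluating $F$ at $3M$ gives $b_c(\pi/2)<5.2M$. By (\ref{circ}), the critical curve is circular to within $0.15\%$. The ellipse must thus come from the distribution of brightness around the curve.

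Wherever $\Pi\ne0$, the limiting position angle is $\psi$ or $\psi+\pi/2$. The polarization is then radial or azimuthal about the focus, for every $\varsigma$ and $\varpi$ in the standard range. The cancellation of the other Stokes component is consistent with the low polarization degree found near the ring in Ref.~\cite{yyz}.

\subsection{Determination of the Parameters from an Arc}\label{sec54}

We finally ask whether two different black holes can have part of their critical curves in common. A similarity of the screen means any combination of a translation, a rotation, a reflection and a rescaling. Tildes refer to the second black hole.

\medskip
\noindent\textbf{Result 3.} \emph{Take two black holes in the class (\ref{class}), with $a,\tilde a>0$ and $0<\theta_o,\tilde\theta_o\le\pi/2$. Suppose that a similarity of ratio $\Lambda$ maps an arc of the curved part of the first critical curve into the curved part of the second. Then}
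\begin{equation}
\tilde M=\Lambda M,\qquad \tilde a=\Lambda a,\qquad \tilde\theta_o=\theta_o,\qquad \tilde\Delta(\Lambda r)=\Lambda^2\Delta(r)\quad\text{for all }r>0,
\end{equation}
\emph{and the similarity is $(X,Y)\mapsto\Lambda(X,\pm Y)$.}
\medskip

The class (\ref{class}) is closed under a rescaling of all lengths, and each critical curve is symmetric under $Y\to-Y$. We may therefore assume that $\Lambda=1$ and that the map preserves orientation. With $Z=X+iY$ and $W=X-iY$, it reads
\begin{equation}
\tilde Z=e^{i\vartheta}(Z-Z_0),\qquad \tilde W=e^{-i\vartheta}(W-\bar Z_0).\label{motion}
\end{equation}
After shortening the arc, we may assume by Section~\ref{sec33} that a critical arc is mapped into a critical arc. Since $\tilde X'\ne0$, the radii of corresponding points are related by a nonconstant real analytic function $\tilde r(r)$. We do not assume that $\tilde r=r$. The proof continues this relation first to $r=\infty$ and then toward $r=0$.

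\medskip
\noindent\emph{Step 1: the symmetry axes coincide.} Use (\ref{motion}) to regard $\tilde X=(\tilde Z+\tilde W)/2$ and $\tilde K=\tilde Z\tilde W$ as functions of $r$, and define
\begin{equation}
\sigma(r)=\tilde p\left(2\tilde K\,\frac{d\tilde X/dr}{d\tilde K/dr}-\tilde X\right)-\tilde q^{\,2}.\label{sigma}
\end{equation}
By (\ref{inverse}), $\sigma=\tilde r^2$ on the initial interval. All these functions are meromorphic on the Riemann surface of $\sqrt{X^2-K}$ over the half-plane $\mathrm{Re}\,r>0$, which has at most two sheets. Their branch points and poles, and the zeros of $\sigma$, project to a discrete set.

Choose a path from the initial interval to infinity in this half-plane that avoids the set. Then $\ln\tilde r=\frac12\ln\sigma$ continues analytically along the path. By the identity theorem, $\tilde X$ and $\tilde K$ remain equal to the functions (\ref{param}) of the second black hole, evaluated at $\tilde r$.

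At the end of the path, one of $Z$ and $W$ is the divergent root in (\ref{roots}). Suppose that it is $Z$. The other case follows by exchanging $Z$ with $W$, $Z_0$ with $\bar Z_0$, and $\vartheta$ with $-\vartheta$. Equations (\ref{roots}) and (\ref{motion}) give
\begin{equation}
\tilde X\sim\frac{e^{i\vartheta}r^2}{p},\qquad \tilde K\sim Cr^n,\quad C\ne0,
\end{equation}
where $n=2$ if $\bar Z_0\ne2p$ and $n=1$ if $\bar Z_0=2p$. Therefore $\sigma\sim\tilde p\,(4/n-1)\tilde X$, and $|\tilde r|\to\infty$ in both cases.

Since (\ref{roots}) is uniform in the argument of the radius, it now applies to the second black hole as well. Its bounded root is $\tilde W$. Hence
\begin{equation}
2\tilde p=e^{-i\vartheta}(2p-\bar Z_0),\qquad \tilde W-2\tilde p=e^{-i\vartheta}(W-2p).
\end{equation}
The last limit in (\ref{roots}) then yields $\tilde p\tilde M^2=e^{-i\vartheta}pM^2$. Both $pM^2$ and $\tilde p\tilde M^2$ are positive, so $e^{i\vartheta}=1$. It follows that $Z_0$ is the real number $\delta=2(p-\tilde p)$.

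\medskip
\noindent\emph{Step 2: the foci coincide.} On the initial interval we now have
\begin{equation}
\tilde X=X-\delta,\qquad \tilde K=K-2\delta X+\delta^2,\qquad \tilde\ell=\ell-\delta,\label{shift}
\end{equation}
where the last relation follows from (\ref{inverse}). Suppose that $\delta\ne0$. Equation~(\ref{sigma}) becomes
\begin{equation}
\sigma(r)=\tilde p\left(\frac{K-2\delta X+\delta^2}{\ell-\delta}-X+\delta\right)-\tilde q^{\,2},
\end{equation}
which is real and meromorphic on $0<r<\infty$. Exchanging the two black holes defines a similar function $\tilde\sigma$, with $\tilde\sigma(\tilde r)=r^2$ on the initial interval. The limits (\ref{small}) give
\begin{equation}
\sigma(0^+)=-\frac{\tilde p}{p}\,q^2-\tilde q^{\,2}\le0,\qquad
\tilde\sigma(0^+)=-\frac{p}{\tilde p}\,\tilde q^{\,2}-q^2\le0.\label{signs}
\end{equation}

Starting at a point $r_0$ of the initial interval, decrease $r$ along the real axis. Let $(r_*,r_0]$, with $r_*\ge0$, be the largest interval on which $0<\sigma<\infty$. On this interval $\tilde r=\sqrt\sigma$ is analytic, so (\ref{shift}) and $\tilde\sigma(\tilde r)=r^2$ persist as identities of meromorphic functions. As $r\to r_*$, there are three possibilities.
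\begin{enumerate}
\item If $r_*=0$, then (\ref{signs}) forces $\tilde r\to0$. Both $\ell$ and $\tilde\ell$ tend to zero by (\ref{small}), which contradicts $\ell-\tilde\ell=\delta\ne0$.
\item If $r_*>0$ and $\sigma\to0$, then $r_*^2=\tilde\sigma(0^+)\le0$, which is impossible.
\item If $r_*>0$ and $\sigma\to\infty$, then $\tilde X\to\infty$ and $\tilde\ell\to2\tilde p$ by (\ref{large}). Thus $\ell$ stays bounded, and so does $X$ by (\ref{param}). This contradicts $\tilde X=X-\delta$.
\end{enumerate}
We conclude that $\delta=0$. Hence $\tilde p=p$, and the map (\ref{motion}) is the identity.

\medskip
\noindent\emph{Step 3: the metrics coincide.} The quantities $X$, $K$, $\ell$ and $p$ now agree at corresponding points. By (\ref{inverse}),
\begin{equation}
\tilde r^2=r^2+w,\qquad \Delta(r)=\tilde\Delta\left(\sqrt{r^2+w}\right),\qquad w=q^2-\tilde q^{\,2}.\label{last}
\end{equation}
Exchanging the black holes if necessary, we take $w\ge0$. The second identity then extends analytically to all $r>0$. If $w>0$, the derivative of its right side tends to zero as $r\to0^+$, which contradicts (\ref{small}). Therefore $w=0$, so that $\tilde q=q$ and $\tilde\Delta=\Delta$. The pair $(p,q)$ fixes $a$ and $\theta_o$, and the coefficient of $r$ in $\Delta$ fixes $M$. This completes the proof.

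\medskip
For the KR family, Result 3 gives $\tilde\varsigma=\varsigma$, and also $\tilde\varpi=\varpi$ unless $\varsigma=0$, when $\varpi$ drops out of the metric. The shape of an arc thus fixes $(a/M,\theta_o,\varsigma,\varpi)$, and its angular size then fixes the mass-to-distance ratio. In particular, the shrinking in Result 1 cannot be reproduced exactly by a lighter Kerr black hole seen off axis. Taking $J=0$ removes the known mass scale from the theorem of Ref.~\cite{hioki}. Taking $J=1$ and $s_1=0$ gives uniqueness from an arc for Kerr-Newman black holes.

Some restrictions of the kind imposed here are necessary. For $p=0$ the critical curve is a circle and carries only one number. At $\varpi=2$ the parameter $\varsigma$ is absorbed into the mass. If $\Delta$ is left arbitrary, (\ref{last}) itself produces a degeneracy. Indeed, for small $w<0$, the choices $\tilde\Delta(\tilde r)=\Delta(\sqrt{\tilde r^2-w})$, $\tilde p=p$ and $\tilde q^{\,2}=q^2-w$ leave (\ref{bc}) unchanged but alter the spin and inclination. Other exact shadow degeneracies between different metrics were constructed in Ref.~\cite{lima}.

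\section{Conclusion and Discussion}\label{sec6}

This paper has studied the higher-order images of rotating KR black holes analytically. For $\varsigma\ge0$ and $0<\varpi\le1$, raising either parameter moves the ray through a given pixel outward at every Mino time. The critical curve, the inner shadow and all the lensing bands therefore contract, at every spin and inclination. This establishes the geometric content of the trend found in Ref.~\cite{yyz}. The contraction cannot take the area-equivalent radius below $4M$, and the trend in $\varpi$ can reverse as soon as $\varpi>1$.

For optically thin thick disks, the critical curve is the locus of the logarithmic peak in intensity, and the limiting polarization is organized around its focus. For a rotating black hole seen off axis, any curved arc of this curve determines the whole metric within the class (\ref{class}), without prior knowledge of the mass, the distance or the orientation. The degeneracy of the shadow size noted in Ref.~\cite{hl} therefore does not extend to the shape.

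These results have three limitations. Result 1 orders rays and lensing bands; the peaks of a blurred image and the left-right brightness asymmetry also depend on the emissivity, and we have not ordered them. Result 2 neglects absorption and Faraday effects, and its limit is approached slowly because the ring dominates only logarithmically. Result 3 concerns exact arcs and gives no error bound for noisy data. Where the focus and the symmetry axis can be measured, (\ref{inverse}) recovers $(r^2+q^2)/p$ and $\Delta/p^2$ from the curve and its slope alone. Future work could examine the accuracy of this reconstruction at finite resolution.

\end{document}
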